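\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}

\title[The Szeg\H{o} Conjecture to All Orders]
{The Szeg\H{o} Conjecture on Jacobi Extrema to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\mu_{k,n}$ be the modulus of the Jacobi polynomial of degree $n$,
normalised at $x=1$, at its $k$th relative extremum. The Szeg\H{o}
conjecture, recently proved by Castillo, asserts that $\mu_{k,n}$
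decreases with $n$. This is shown to be the first of infinitely many
inequalities. For Legendre polynomials, for all ultraspherical
polynomials of positive index, and for a large region of Jacobi
parameters, the differences of $\log\mu_{k,n}$ of all orders in $n$
alternate strictly in sign. Every positive power of $\mu_{k,n}$ is
then a Hausdorff moment sequence. For arbitrary
$\alpha,\beta\geq-1/2$, the Chebyshev case excepted, the same holds
for all but finitely many $k$, and complete monotonicity with respect
to $n^2$ holds for every $k$. The proof rests on an exact formula for
the derivative of an extremum with respect to the degree, whose
positivity comes from the Born series of a Green function on a
vertical line of the complex angular plane.
\end{abstract}

\maketitle

\section{Introduction}

In 1950 Szeg\H{o} confirmed an observation of Todd: the modulus of the
$k$th relative extremum of the Legendre polynomial decreases as the
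degree grows \cite{Szego1950}. Sz\'asz obtained the ultraspherical
analogue \cite{Szasz1950}. The corresponding statement for Jacobi
polynomials was conjectured in Szeg\H{o}'s monograph
\cite[p.~190]{Szego} and made widely known by Askey \cite{Askey1990}.
Wong and Zhang verified it for large degree \cite{WongZhang}, and
Castillo has now proved it for every degree by comparing Pr\"ufer
amplitudes \cite{Castillo}; see also \cite{CastilloHang}. These results
determine the sign of the first difference of the sequence of extrema.
Our purpose is to determine the signs of the differences of every
order.

Throughout the paper,
\begin{equation}\label{eq:range}
\alpha\geq-\frac12,\quad \beta\geq-\frac12,\quad
(\alpha,\beta)\ne\left(-\frac12,-\frac12\right).
\end{equation}
The excluded pair gives the Chebyshev polynomials, whose extrema all
have modulus one. Let $x_{1,n}>\cdots>x_{n-1,n}$ be the critical
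points of the Jacobi polynomial $P_n^{(\alpha,\beta)}$, let
$x_{n,n}=-1$, and put
$$
\mu_{k,n}:=
\frac{\bigl|P_n^{(\alpha,\beta)}(x_{k,n})\bigr|}
     {P_n^{(\alpha,\beta)}(1)},
\quad 1\leq k\leq n.
$$
If $j_k$ is the $k$th positive zero of the Bessel function
$J_{\alpha+1}$, the Mehler--Heine formula
\cite[Theorem~8.1.1]{Szego} gives, as $n\to\infty$,
\begin{equation}\label{eq:MH}
n\arccos x_{k,n}\to j_k,
\quad
\mu_{k,n}\to\mu_{k,\infty}:=
\Gamma(\alpha+1)(2/j_k)^\alpha\lvert J_\alpha(j_k)\rvert>0.
\end{equation}
Castillo's theorem states that $\mu_{k,n+1}<\mu_{k,n}$ for
$\alpha,\beta>-1/2$ and $1\leq k\leq n$. We write $\Delta$ for the
forward difference in $n$. The main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range} and
\begin{equation}\label{eq:region}
\alpha\leq4\left\lfloor\beta+\tfrac12\right\rfloor+1.
\end{equation}
For every $k\geq1$ there is a non-zero positive measure $\sigma_k$ on
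$(0,\infty)$ such that
$$
\log\frac{\mu_{k,n}}{\mu_{k,\infty}}
=\int_0^\infty e^{-nx}\,d\sigma_k(x),
\quad n\geq k.
$$
In particular,
$$
(-1)^r\Delta^r\log\mu_{k,n}>0,
\quad r\geq1,\quad 1\leq k\leq n.
$$
Without condition \eqref{eq:region}, the same conclusions hold for all
$k\geq k_0$, where $k_0$ depends only on $\alpha$ and $\beta$.
\end{theorem}

Condition \eqref{eq:region} holds for the Legendre and ultraspherical
families. More generally, it holds whenever $\alpha\leq1$, or
$\alpha\leq\beta+1/2$, or $\alpha\leq4\beta-1$. If the degree is
replaced by its square, no additional restriction is needed.

\begin{theorem}\label{thm:square}
Assume \eqref{eq:range}. For every $k\geq1$ there is a non-zero
positive measure $\widetilde\sigma_k$ on $(0,\infty)$ such that
$$
\log\frac{\mu_{k,n}}{\mu_{k,\infty}}
=\int_0^\infty e^{-n^2x}\,d\widetilde\sigma_k(x),
\quad n\geq k.
$$
Thus, for $r\geq1$ and $n\geq k$, the divided difference of
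$\log\mu_{k,n},\ldots,\log\mu_{k,n+r}$ at the nodes
$n^2,\ldots,(n+r)^2$ is non-zero and has the sign $(-1)^r$.
\end{theorem}

The case $r=1$ of Theorem~\ref{thm:square} contains the theorems of
Szeg\H{o}, Sz\'asz, and Castillo, none of which is used in the proof.
We know of no earlier result of order $r\geq2$ valid for all degrees,
even for Legendre polynomials.

Higher monotonicity of Sturm--Liouville functions goes back to Lorch
and P.~Szego \cite{LorchSzego}, who took differences with respect to
the rank of a zero or an arch of one fixed solution. Here the rank is
fixed and the equation varies. The closest precedents concern the
positions of zeros. Watson's formula \cite[Section~15.6]{Watson} gives
the derivative of a Bessel zero with respect to the order. Elbert and
Muldoon used an analogous formula to prove that the derivative of a
Hermite zero with respect to the degree is completely monotonic
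\cite{ElbertMuldoon}; the induction in Lemma~\ref{lem:composition}
follows their idea. For ultraspherical zeros as functions of the
parameter, see \cite{CastilloBernstein}. Nicholson-type integrals for
products of Jacobi functions are due to Durand \cite{Durand}, and the
use of the diagonal of a resolvent and of its third-order equation is
classical \cite{GelfandDikii}.

The proof treats $N=n+(\alpha+\beta+1)/2$ as a real variable. In the
variable $t=N\arccos x$, the normal forms of the equations for the
polynomial and for its derivative have potentials that are sums of
double poles at the multiples of $\pi N$. On a vertical line, the
Born series of the two Green functions are superpositions of decaying
exponentials in $N$, and one series dominates the other term by term.
From them we build two vector fields. The first governs the motion of
the extrema, and the integral of their difference governs the heights.
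This gives Theorem~\ref{thm:square}. For Theorem~\ref{thm:main}, one
increasing elementary factor must also be absorbed, and the motion of
the extremum is used for that purpose.

\section{The derivative of an extremum}

A function $f$ on a half-line $(a,\infty)$ is \emph{completely
monotonic} (CM) if $(-1)^rf^{(r)}\geq0$ for all $r\geq0$. By
Bernstein's theorem, this means that $f$ is the Laplace transform of a
positive measure on $[0,\infty)$, which is unique. Products and
convergent sums of CM functions are CM. A positive function $f$ is CM
if $-(\log f)'$ is CM, and $f\circ g$ is CM if $f$ and $g'$ are CM. See
\cite[Chapters~1, 3, and~5]{SSV}.

\subsubsection*{The rescaled equation}

Set
$$
A:=\alpha+\frac12,\quad B:=\beta+\frac12,\quad
\rho:=\frac{A+B}{2},\quad L:=\pi N,\quad
\ell:=1-\frac{\rho^2}{N^2},
$$
where $N>\rho+1/2$ is real. For $\lvert\re t\rvert<L$, let
$$
Y(t)=Y(t,N):=
{}_2F_1\left(\rho-N,\rho+N;\alpha+1;\sin^2\frac{t}{2N}\right).
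$$
When $N=n+\rho$, this is
$P_n^{(\alpha,\beta)}(\cos\theta)/P_n^{(\alpha,\beta)}(1)$ with
$\theta=t/N$. For functions of $t$, a prime denotes $\partial/\partial t$.
The Jacobi equation becomes
\begin{equation}\label{eq:ode}
Y''+HY'+\ell Y=0,
\quad
H(t):=\frac1N\left(A\cot\frac t{2N}-B\tan\frac t{2N}\right).
\end{equation}
Here $H=w'/w$ with $w:=\sin^{2A}(\theta/2)\cos^{2B}(\theta/2)$. For any
solution $y$ of \eqref{eq:ode}, the functions $u=\sqrt w\,y$ and
$v=\sqrt w\,y'$ satisfy
\begin{equation}\label{eq:first-order}
u'-\tfrac12Hu=v,\quad v'+\tfrac12Hv=-\ell u.
\end{equation}
Hence $u''+(1-V_-)u=0$ and $v''+(1-V_+)v=0$, where
\begin{equation}\label{eq:V}
V_\pm:=\frac{\rho^2}{N^2}+\frac{H^2}{4}\mp\frac{H'}{2}
=\frac{A(A\pm1)}{4N^2\sin^2(\theta/2)}
+\frac{B(B\pm1)}{4N^2\cos^2(\theta/2)}.
\end{equation}

\begin{lemma}\label{lem:interpolation}
For $N>k+\rho$, the function $Y'$ has at least $k$ zeros in $(0,L)$.
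Its $k$th zero $X=X(N)$ and the value $\mu(N):=\lvert Y(X,N)\rvert$
are smooth positive functions of $N$. Moreover,
$\mu(n+\rho)=\mu_{k,n}$ for $n>k$, and $\mu(N)\to\mu_{k,k}$ as
$N\downarrow k+\rho$.
\end{lemma}

\begin{proof}
We work in the variable $\theta$, denoting its derivative by a dot.
Let $y_N(\theta)=Y(N\theta,N)$ and $v_N=\sqrt w\,\dot y_N$. Then
$\ddot v_N+(N^2-U)v_N=0$, where $U=N^2V_+$ does not depend on $N$.
The function $v_*=v_{k+\rho}$ has $k-1$ zeros in $(0,\pi)$, and
$v_*\sim c(\pi-\theta)^{B+1}$ at $\pi$, with $c\neq0$. The Wronskian
$\dot v_*v_N-v_*\dot v_N$ tends to $0$ at the origin and to
$-(2B+1)c\lim(\pi-\theta)^Bv_N$ at $\pi$. Sturm's comparison argument
therefore applies to all $k$ nodal intervals of $v_*$ and gives a zero
of $v_N$ in each. At a zero of $Y'$ in $(0,L)$ one has
$Y''=-\ell Y\ne0$, and also $Y''(0)\neq0$. Smoothness follows from the
implicit-function theorem.

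As $N\downarrow k+\rho$, one has $y_N\to y_{k+\rho}$, with derivatives,
locally uniformly on $[0,\pi)$. So the first $k-1$ critical points
converge to those of $y_{k+\rho}$, and $X/N\to\pi$. Fix
$\theta_1>\pi/2$ beyond the last zero of $y_{k+\rho}$. For $N$ close to
$k+\rho$, the modulus of $y_N$ increases on $[\theta_1,X/N]$, and there
$$
w(\theta)\dot y_N(\theta)=(N^2-\rho^2)\int_\theta^{X/N}w\,y_N .
$$
Since $w(\theta')\leq2^Aw(\theta)$ for $\pi/2\leq\theta\leq\theta'\leq\pi$,
we obtain
$$
0\leq\mu(N)-\lvert y_N(\theta_1)\rvert
\leq2^AN^2(\pi-\theta_1)^2\mu(N).
$$
Let $N\downarrow k+\rho$ and then $\theta_1\uparrow\pi$.
\end{proof}

\subsubsection*{The diagonal Green functions}

Put $c_p^\pm:=A(A\pm1)$ for even $p$ and $c_p^\pm:=B(B\pm1)$ for odd
$p$. Because $A,B\geq0$,
\begin{equation}\label{eq:domination}
\lvert c_p^-\rvert\leq c_p^+ .
\end{equation}
The partial-fraction expansion of \eqref{eq:V} is
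$V_\pm(t)=\sum_{p\in\mathbb Z}c_p^\pm(t-pL)^{-2}$. Thus, for
$0<\re t<L$,
$$
V_\pm(t)=\int_{\mathbb R}e^{st}\,\widehat V_\pm(s)\,ds,
\quad
\widehat V_\pm(s):=
\begin{cases}
\lvert s\rvert\sum_{p\geq1}c_p^\pm e^{-pL\lvert s\rvert},&s>0,\\[3pt]
\lvert s\rvert\sum_{p\geq0}c_p^\pm e^{-pL\lvert s\rvert},&s<0.
\end{cases}
$$
For $r\geq1$, define
$$
K_r(s_1,\ldots,s_r):=\frac1\pi\int_{\mathbb R}
\prod_{q=0}^r\frac{1}{1+(y+s_1+\cdots+s_q)^2}\,dy .
$$
These kernels do not depend on $N$. They satisfy $0<K_r\leq1$, and
$K_1(s)=2/(4+s^2)$. Define measures $\omega_\pm$ on $\mathbb R$ by
\begin{equation}\label{eq:omega}
\int f\,d\omega_\pm:=f(0)+\sum_{r\geq1}\int_{\mathbb R^r}
f(s_1+\cdots+s_r)\,K_r(s_1,\ldots,s_r)
\prod_{q=1}^r\widehat V_\pm(s_q)\,ds_q .
\end{equation}

The function $V_+$ is convex on $(0,L)$, and its infimum is
$$
\frac{\bigl(\sqrt{A(A+1)}+\sqrt{B(B+1)}\bigr)^2}{4N^2}
\leq\frac{(\rho+1/2)^2}{N^2}<1 .
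$$
Hence $I:=\{t\in(0,L):V_+(t)<1\}$ is a non-empty interval
$(t_1,t_2)$. By \eqref{eq:domination} and $K_r\leq1$,
\begin{equation}\label{eq:mass}
\lvert\omega_-\rvert\leq\omega_+,
\quad
\int e^{st}\,d\omega_+(s)\leq\frac1{1-V_+(t)},
\quad t\in I.
\end{equation}
Apart from a unit atom at the origin, both measures are absolutely
continuous.

\begin{lemma}\label{lem:green}
In the strip $\re t\in I$, the functions
$G_\pm(t):=\int e^{st}\,d\omega_\pm(s)$ solve the linear system
\begin{equation}\label{eq:system}
(G_-'-HG_-)'=2\ell(G_+-G_-),
\quad
(G_+'+HG_+)'=-2\ell(G_+-G_-).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t_0\in I$ and write $t=t_0+\ii\tau$. On this line the two normal
forms are given by the operators $-\partial_\tau^2+1-V_\pm$. Since
$\lvert V_\pm(t)\rvert\leq V_+(t_0)<1$, they are invertible on
$L^2(\mathbb R)$, with inverses
$$
\sum_{r\geq0}(\mathcal RV_\pm)^r\mathcal R,
\quad \mathcal R:=(1-\partial_\tau^2)^{-1}.
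$$
The operator $\mathcal R$ multiplies $e^{\ii y\tau}$ by $(1+y^2)^{-1}$.
Multiplication by $V_\pm$ shifts the frequency $y$ by $s$ with weight
$e^{st_0}\widehat V_\pm(s)\,ds$. The kernel of the $r$th term at
$(\tau,\tau')$ is therefore
$$
\frac1{2\pi}\int_{\mathbb R^{r+1}}
\frac{e^{\ii y(\tau-\tau')}\,e^{(s_1+\cdots+s_r)t}
\prod_{q=1}^r\widehat V_\pm(s_q)}
{\prod_{q=0}^r\bigl(1+(y+s_1+\cdots+s_q)^2\bigr)}
\,dy\,ds_1\cdots ds_r .
$$
The sum of these kernels converges uniformly, and on the diagonal it
equals $G_\pm(t)/2$.

The potentials decay exponentially along the line. Hence
$u''+(1-V_-)u=0$ has non-zero solutions $u_1$ and $u_2$ which decay
exponentially, together with their derivatives, as $\tau\to+\infty$
and as $\tau\to-\infty$, respectively. Invertibility makes them
independent, and we normalise them by
$u_1\partial_\tau u_2-u_2\partial_\tau u_1=2$. The usual formula for a
Green function gives $G_-=u_1u_2$. Since $H$ is bounded on the line,
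$v_q=u_q'-Hu_q/2$, $q=1,2$, are the corresponding decaying solutions for
$V_+$. By \eqref{eq:first-order} their Wronskian is $\ell$ times that
of $u_1,u_2$, so $G_+=v_1v_2/\ell$. With $E=u_1v_2+u_2v_1$,
equations \eqref{eq:first-order} give
$$
G_-'-HG_-=E,\quad G_+'+HG_+=-E,\quad E'=2\ell(G_+-G_-),
$$
which proves \eqref{eq:system}.
\end{proof}

\subsubsection*{Two vector fields}

Define
\begin{equation}\label{eq:xi}
\xi_\pm(t):=L\int\frac{e^{Ls}\sinh st}{\sinh Ls}\,d\omega_\pm(s),
\quad \lvert\re t\rvert<t_2 .
\end{equation}
The integrand is extended continuously to $s=0$, so that the atom
contributes $t$. Set
$$
S(t):=\ell\int_0^t(\xi_+-\xi_-).
$$

\begin{lemma}\label{lem:xi}
The functions $\xi_\pm$ extend to odd holomorphic functions on
$\lvert\re t\rvert<L$. There are constants $\kappa_\pm$, independent of
$t$, such that
\begin{equation}\label{eq:xi-system}
\xi_-'-H\xi_-=2S+\kappa_-,
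\quad
\xi_+'+H\xi_+=-2S+\kappa_+,
\quad
\ell(\kappa_++\kappa_-)=2 .
\end{equation}
\end{lemma}

\begin{proof}
Introduce also
$$
\widetilde\xi_\pm(t):=
L\int\frac{\sinh s(t-L)}{\sinh Ls}\,d\omega_\pm(s),
\quad t_1<\re t<2L-t_1 .
$$
By \eqref{eq:mass}, the functions $\xi_\pm$ and $\widetilde\xi_\pm$ are
holomorphic in their respective strips. On closed substrips they are
$O(1+\lvert t\rvert)$, as are their derivatives. The functions
$\xi_\pm$ are odd about $0$, and $\widetilde\xi_\pm$ are odd about $L$.
The identity
$$
e^{Ls}\sinh st-\sinh s(t-L)=e^{st}\sinh Ls
$$
shows that $\xi_\pm-\widetilde\xi_\pm=LG_\pm$ in the common strip
$\re t\in I$.

Fix either equation in \eqref{eq:system}. Let $R$ and $\widetilde R$ be
the differences of its two sides for the pairs $\xi_\pm$ and
$\widetilde\xi_\pm$. The function $H$ is odd about both $0$ and $L$,
with at most simple poles there. Thus $R$ is holomorphic and odd about
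$0$, while $\widetilde R$ is holomorphic and odd about $L$. By
Lemma~\ref{lem:green}, they agree in the common strip. Successive
reflections extend them to one odd entire function of period $2L$
which is $O(1+\lvert t\rvert)$. By Liouville's theorem it vanishes.

Hence $\xi_\pm$ solve \eqref{eq:system}. That system has no
singularity in $0<\lvert\re t\rvert<L$, which gives the analytic
continuation, and integration gives the first two identities in
\eqref{eq:xi-system}. For the third, put $D=\xi_-'-H\xi_-$. Using
\eqref{eq:V} and then $D'=2\ell(\xi_+-\xi_-)$, we find
$$
\xi_-'''+4(1-V_-)\xi_-'-2V_-'\xi_-
=D''+HD'+4\ell\xi_-'
=2\ell(\kappa_++\kappa_-).
$$
Let $t\to\ii\infty$ along the imaginary axis. The Riemann--Lebesgue
lemma applied to \eqref{eq:xi} gives $\xi_-'\to1$ and $\xi_-'''\to0$,
while $V_-$ and $V_-'$ decay exponentially. The left-hand side
therefore tends to $4$.
\end{proof}

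Call a series $\sum_{m\geq0}b_m(N)t^m$ \emph{admissible} if it
converges for $\lvert t\rvert<\pi N$ and every $b_m$ is CM on
$N>\rho+1/2$. Write
\begin{equation}\label{eq:series}
\frac{\xi_\pm(t)-t}{N}=\sum_{m=1,3,\ldots}a_m^\pm t^m,
\quad
F(t):=\frac{S(t)}{N\ell}=\sum_{m=2,4,\ldots}f_mt^m,
\end{equation}
so that $f_m=(a_{m-1}^+-a_{m-1}^-)/m$.

\begin{lemma}\label{lem:positivity}
The functions $a_m^++a_m^-$ and $a_m^+-a_m^-$ are CM on $N>\rho+1/2$.
Consequently, $(\xi_+-t)/N$ and $F$ are admissible. Moreover, $f_m>0$
for every even $m\geq2$.
\end{lemma}

\begin{proof}
By \eqref{eq:xi}, for odd $m$,
\begin{equation}\label{eq:am}
a_m^\pm=\frac\pi{m!}\int_{s\neq0}\frac{s^me^{Ls}}{\sinh Ls}\,d\omega_\pm(s),
\quad
\frac{s^me^{Ls}}{\sinh Ls}=2\lvert s\rvert^m\sum_pe^{-2pL\lvert s\rvert},
\end{equation}
where the sum is over $p\geq0$ if $s>0$ and over $p\geq1$ if $s<0$.
Insert \eqref{eq:omega} and expand each factor $\widehat V_\pm$. Since
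$L=\pi N$, this expresses $a_m^+\pm a_m^-$ as a convergent superposition
of exponentials $e^{-Nx}$ with $x\geq0$. The weights are positive
quantities independent of $N$, multiplied by
$$
c_{p_1}^+\cdots c_{p_r}^+\pm c_{p_1}^-\cdots c_{p_r}^-,
$$
and these numbers are non-negative by \eqref{eq:domination}. The terms
with $r=1$ give $f_m>0$, because $c_p^+-c_p^-$ takes the values $2A$ and
$2B$. Convergence of the series follows from Lemma~\ref{lem:xi}.
\end{proof}

\subsubsection*{Differentiation with respect to the degree}

\begin{proposition}[Motion and height of an extremum]\label{prop:watson}
For $N>k+\rho$,
\begin{equation}\label{eq:watson}
-\frac{dX}{dN}=\frac{\xi_+(X)-X}{N},
\quad
-\frac{d}{dN}\log\mu=\frac{S(X)}{N}=\ell F(X).
\end{equation}
\end{proposition}

\begin{proof}
Let $y(t,N)$ be any smooth family of solutions of \eqref{eq:ode}. The
function $Z=N\partial_Ny+ty'$ is $N$ times the derivative of $y$ with
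respect to $N$ at fixed $\theta$. In the variable $\theta$ the equation
depends on $N$ only through the eigenvalue $N^2-\rho^2$. Therefore
$$
Z''+HZ'+\ell Z=-2y .
$$
On the other hand, for $W=\xi_-y'-Sy$, equations \eqref{eq:xi-system}
give
\begin{equation}\label{eq:Wprime}
W'=(S+\kappa_-)y'-\ell\xi_+y,
\end{equation}
and then
$$
W''+HW'+\ell W=-\ell(\kappa_++\kappa_-)y=-2y .
$$
Consequently,
\begin{equation}\label{eq:delta}
\delta y:=N\partial_Ny+ty'-\xi_-y'+Sy
\end{equation}
is again a solution of \eqref{eq:ode}.

The solution $\delta Y$ is even and holomorphic at the origin and
vanishes there, so $\delta Y=0$. Thus $Z=W$ for $y=Y$. At $t=X$ this
reads $N\partial_NY=-SY$, which is the second identity. Differentiating
$Y'(X(N),N)=0$ gives
$$
Z'(X)=\left(X-N\frac{dX}{dN}\right)Y''(X)
=-\ell\left(X-N\frac{dX}{dN}\right)Y(X).
$$
Comparison with \eqref{eq:Wprime} gives the first identity.
\end{proof}

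\begin{remark}
For $\alpha=\beta=1/2$ one has $V_-=0$, $\xi_-=t$, and
$S=1-\theta\cot\theta$. In this case \eqref{eq:watson} can be checked
directly from $Y=\sin N\theta/(N\sin\theta)$.
\end{remark}

\begin{lemma}\label{lem:composition}
The function $X$ is CM on $N>k+\rho$. So is $N\mapsto\Phi(X(N),N)$ for
every admissible series $\Phi(t,N)$.
\end{lemma}

\begin{proof}
The coefficients of $\Phi$ are Laplace transforms, and
$\lvert b_m(N)\rvert\leq b_m(\re N)$ for complex $N$. The series may
therefore be differentiated termwise, and
$(-1)^q\partial_t^p\partial_N^q\Phi\geq0$ for $0\leq t<\pi N$ and all
$p,q\geq0$. Suppose that $(-1)^qd^qX/dN^q\geq0$ for $0\leq q\leq r$;
this is true for $r=0$. By the chain rule, $\Phi(X(N),N)$ satisfies the
same inequalities. Taking $\Phi=(\xi_+-t)/N$ and using
\eqref{eq:watson}, we obtain the inequality for $X$ with $q=r+1$. Both
assertions follow by induction.
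\end{proof}

In particular, $X$ and $\mu$ are decreasing. By \eqref{eq:MH}, their
limits as $N\to\infty$ are $j_k$ and $\mu_{k,\infty}$.

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Put $\nu=N-\rho$, so that $\ell=\nu(N+\rho)/N^2$. By
\eqref{eq:watson},
$$
-\frac{d\log\mu}{d(\nu^2)}
=\frac12\left(\frac1N+\frac\rho{N^2}\right)F(X).
$$
By Lemmas~\ref{lem:positivity} and~\ref{lem:composition}, the
right-hand side is a positive CM function of $\nu>k$. The square root
has a CM derivative, so it is also CM as a function of $\nu^2$. Hence
$\log(\mu/\mu_{k,\infty})$ is a non-zero CM function of $\nu^2>k^2$
which vanishes at infinity. Bernstein's theorem gives the
representation for $n>k$. Lemma~\ref{lem:interpolation} and monotone
convergence extend it to $n=k$.
\end{proof}

\section{Proof of the main theorem}

By the argument just given, it suffices to prove that
$\ell F(X)$ is CM on $N>k+\rho$. The factor $F(X)$ is CM, but $\ell$ is
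increasing.

\subsubsection*{The first Taylor coefficient}

Write
$$
\mathcal L[g]:=2\int_0^\infty e^{-2Ny}g(y)\,dy,
\quad
\phi_c(y):=\frac{\sinh cy}{c\sinh y},
$$
with $\phi_0(y)=y/\sinh y$. Thus $\mathcal L[1]=1/N$ and $\phi_1=1$.
The power series of $\sinh cy$ shows that $\phi_c(y)$ is an increasing
convex function of $c^2$. Put
$$
g_-(y):=\phi_\alpha(y)\cosh\beta y,
\quad
g_+(y):=\phi_{\alpha+1}(y)\cosh(\beta+1)y .
$$
The addition formulas give
\begin{equation}\label{eq:g-identity}
(\alpha+1)g_+-\alpha g_-=\cosh2\rho y .
\end{equation}

\begin{lemma}\label{lem:first}
One has $a_1^\pm=\mathcal L[g_\pm-1]$.
\end{lemma}

\begin{proof}
Both sides are analytic on $N>\rho+1/2$, so we may take $N$ large. The
potential $V_+$ for $(\alpha,\beta)$ is the potential $V_-$ for
$(\alpha+1,\beta+1)$. It therefore suffices to prove
$\xi_-'(0)=N\mathcal L[g_-]$. By continuity in $\alpha$, we may assume
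$2\alpha\notin\mathbb Z$.

On the positive imaginary axis, where $z=\sin^2(\theta/2)<0$, consider
the second solution
$$
Y_2=(-z)^{-\alpha}\,{}_2F_1(\rho-\alpha-N,\rho-\alpha+N;1-\alpha;z).
$$
By \eqref{eq:delta}, the quotient $\delta Y_2/Y_2$ is holomorphic at
$t=0$, with value $2\alpha\xi_-'(0)$. Since $\delta Y_2$ is a solution
and $2\alpha\notin\mathbb Z$, this quotient is constant. As
$\delta Y=0$, the ratio $Q=Y_2/Y$ satisfies
\begin{equation}\label{eq:Q}
N\,\partial_NQ\big|_\theta-\xi_-Q'=2\alpha\xi_-'(0)\,Q .
\end{equation}
Let $z\to-\infty$. By Pfaff's transformation and Gauss's summation
formula,
$$
Q\longrightarrow Q_\infty:=
\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}\,
\frac{\Gamma(N+\rho)\,\Gamma(N-\rho+\alpha+1)}
     {\Gamma(N+\rho-\alpha)\,\Gamma(N-\rho+1)}.
$$
The convergence is locally uniform in complex $N$ with large real
part, so it may be differentiated in $N$. The derivative $Q'$ is a
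constant multiple of $1/(wY^2)$ and decays exponentially in
$\lvert t\rvert$, whereas $\xi_-=O(\lvert t\rvert)$. Thus \eqref{eq:Q}
gives $2\alpha\xi_-'(0)=N\partial_NQ_\infty/Q_\infty$. Finally, the
formula
$$
\frac{\Gamma'(a)}{\Gamma(a)}-\frac{\Gamma'(b)}{\Gamma(b)}
=\int_0^\infty\frac{e^{-bx}-e^{-ax}}{1-e^{-x}}\,dx,
$$
with $x=2y$, yields
$\partial_NQ_\infty/Q_\infty=2\alpha\mathcal L[g_-]$.
\end{proof}

Lemmas~\ref{lem:positivity} and~\ref{lem:first} imply
$\lvert g_--1\rvert\leq g_+-1$. Together with \eqref{eq:g-identity},
this gives
\begin{equation}\label{eq:g-bound}
\cosh2\rho y-1\leq(\alpha+1+\lvert\alpha\rvert)\bigl(g_+(y)-1\bigr).
\end{equation}

\begin{lemma}\label{lem:second}
If $\alpha\geq0$, then $\ell f_2$ is CM on $N>\rho+1/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:first} and \eqref{eq:g-identity},
$2(\alpha+1)f_2=\mathcal L[\cosh2\rho y-g_-]$. Since
$\ell\mathcal L[\cosh2\rho y]=\mathcal L[1]$, it follows that
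$$
2(\alpha+1)\ell f_2
=\mathcal L\left[1+4\rho^2\int_0^y(y-x)g_-(x)\,dx-g_-(y)\right].
$$
We show that the function in brackets is non-negative. As functions of
$c>0$, the expression $c\coth cy$ increases and $c\coth cy-c$
decreases. Hence $\phi_\alpha'/\phi_\alpha=\alpha\coth\alpha y-\coth y$
lies between $0$ and $\alpha-1$.

If $0\leq\alpha\leq1$, then $\phi_\alpha$ is non-increasing,
$\phi_\alpha\leq1$, and $2\rho\geq\lvert\beta\rvert$. Therefore
$$
1+4\rho^2\int_0^y(y-x)g_-(x)\,dx
\geq\phi_\alpha(y)\left(1+\beta^2\int_0^y(y-x)\cosh\beta x\,dx\right)
=g_-(y).
$$
If $\alpha\geq1$, then $0\leq\phi_\alpha'\leq\alpha\phi_\alpha$ and
$$
\phi_\alpha''=(\alpha^2-1)\phi_\alpha-2\phi_\alpha'\coth y
\leq\alpha^2\phi_\alpha .
$$
Thus $g_-''\leq(\alpha+\lvert\beta\rvert)^2g_-\leq4\rho^2g_-$. Two
integrations, with $g_-(0)=1$ and $g_-'(0)=0$, complete the proof.
\end{proof}

\subsubsection*{Absorption of the increasing factor}

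\begin{lemma}\label{lem:absorption}
Let $0\leq\gamma\leq\rho$ and $M>0$, and suppose that
\begin{equation}\label{eq:absorption}
M\bigl(g_+(y)-1\bigr)\geq2(\cosh2\gamma y-1),\quad y>0 .
\end{equation}
Then $(1-\gamma^2/N^2)X^M$ is CM on $N>k+\rho$.
\end{lemma}

\begin{proof}
The logarithmic derivative of $1-\gamma^2/N^2$ is
$2\mathcal L[\cosh2\gamma y-1]$. By \eqref{eq:series},
\eqref{eq:watson}, and Lemma~\ref{lem:first},
\begin{multline*}
-\frac d{dN}\log\left(\Bigl(1-\frac{\gamma^2}{N^2}\Bigr)X^M\right)\\
=\mathcal L\bigl[M(g_+-1)-2(\cosh2\gamma y-1)\bigr]
+M\sum_{m=3,5,\ldots}a_m^+X^{m-1}.
\end{multline*}
Both terms on the right are CM.
\end{proof}

For $\alpha\leq0$, inequality \eqref{eq:g-bound} permits $\gamma=\rho$
and $M=2$. Then $\ell F(X)$ is the product of the CM functions
$\ell X^2$ and $F(X)/X^2$. This already settles the Legendre case.
Larger parameters are reduced by the next lemma, in which a superscript
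indicates the pair of parameters, the value of $N$ being unchanged. For
the Chebyshev pair our constructions give $\xi_\pm=t$ and $S=F=0$, and
\eqref{eq:xi-system} remains true.

\subsubsection*{Lowering the parameters}

\begin{lemma}\label{lem:shift}
If $\alpha,\beta\geq1/2$, then
$\bigl(S^{(\alpha,\beta)}-S^{(\alpha-1,\beta-1)}\bigr)/N$ is
admissible.
\end{lemma}

\begin{proof}
The potentials $V_-^{(\alpha,\beta)}$ and $V_+^{(\alpha-1,\beta-1)}$
coincide, and hence so do the associated fields; denote this field by
$\xi$. By Lemma~\ref{lem:positivity} for the pair
$(\alpha-1,\beta-1)$, the series $\xi/N$ is admissible. Moreover,
$H^{(\alpha,\beta)}-H^{(\alpha-1,\beta-1)}=(2/N)\cot(t/N)$. Add the
first identity of \eqref{eq:xi-system} for $(\alpha,\beta)$ to the
second for $(\alpha-1,\beta-1)$, and determine the constant at $t=0$.
The result is
$$
S^{(\alpha,\beta)}-S^{(\alpha-1,\beta-1)}
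=\left(\xi'-\frac\xi t\right)
+\left(\frac1t-\frac1N\cot\frac tN\right)\xi .
$$
The operator in the first term sends $t^m$ to $(m-1)t^{m-1}$. The
factor in the second term is
$2\sum_{p\geq1}\zeta(2p)(\pi N)^{-2p}t^{2p-1}$, which is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under condition \eqref{eq:region}]
Let $h=\min\{\lfloor A\rfloor,\lfloor B\rfloor\}$. Mark with a bar all
quantities belonging to the pair
$(\bar\alpha,\bar\beta)=(\alpha-h,\beta-h)$; the function $X$ still
belongs to $(\alpha,\beta)$. By Lemma~\ref{lem:shift}, the series
$\ell F-\bar\ell\bar F$ is admissible. In view of
Lemma~\ref{lem:composition}, it remains to prove that
$$
\bar\ell\bar F(X)
=\left(1-\frac{\bar\rho^2}{N^2}\right)\sum_{m=2,4,\ldots}\bar f_mX^m
$$
is CM. This is trivial if $\bar\rho=0$. Note that $g_+\geq\bar g_+$.

If $\bar\alpha\leq0$, then \eqref{eq:g-bound} for the barred pair gives
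\eqref{eq:absorption} with $\gamma=\bar\rho$ and $M=2$. Thus
$\bar\ell X^2$ is CM, and the assertion follows.

If $\bar\alpha>0$, the term with $m=2$ is CM by
Lemma~\ref{lem:second}. The remaining terms are covered by
Lemma~\ref{lem:absorption} with $M=4$, provided that
\begin{equation}\label{eq:M4}
2(g_+-1)\geq\cosh2\bar\rho y-1 .
\end{equation}
For $0<\bar\alpha\leq1$, identity \eqref{eq:g-identity} shows that the
difference of the two sides is at least
$$
(1-\bar\alpha)\bar g_++\bar\alpha\bar g_--1
\geq(1-\bar\alpha)\phi_{\bar\alpha+1}+\bar\alpha\phi_{\bar\alpha}-\phi_1 .
$$
This is non-negative because $\phi_c$ is increasing and convex in $c^2$
and
$$
(1-\bar\alpha)(1+\bar\alpha)^2+\bar\alpha^3
=1+\bar\alpha-\bar\alpha^2\geq1 .
$$
Finally, let $\bar\alpha>1$. Then $h=\lfloor B\rfloor$, and
\eqref{eq:region} reads $\alpha\leq4h+1$. With $c=(\alpha+1)/2>1$, this
is equivalent to $2\bar\rho\leq c+\beta+1$. Since
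$\phi_{2c}=\phi_c\cosh cy\geq\cosh cy$,
$$
2g_+\geq2\cosh cy\cosh(\beta+1)y
\geq\cosh(c+\beta+1)y+1\geq\cosh2\bar\rho y+1 ,
$$
which is \eqref{eq:M4}.
\end{proof}

\subsubsection*{Arbitrary parameters}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}]
Write $f_m=\int e^{-Nx}\,d\eta_m(x)$ with $\eta_m\geq0$. These measures
do not depend on $k$, nor do the constants below. We need two
estimates.

First, choose $p\in\{1,2\}$ with $c_p^+>c_p^-$. In the expansion in the
proof of Lemma~\ref{lem:positivity}, retain only $r=1$, $s>0$, the
$p$th term of $\widehat V_\pm$, and the first term of the sum in
\eqref{eq:am}. Their contribution to $f_m$ is
$$
\frac{4\pi(c_p^+-c_p^-)}{m!}\int_0^\infty\frac{s^me^{-p\pi Ns}}{4+s^2}\,ds .
$$
Hence there is $c>0$, independent of $m$, such that
\begin{equation}\label{eq:lower}
d\eta_m(x)\geq\frac{c}{1+x^2}\,\frac{(x/2\pi)^m}{m!}\,dx .
\end{equation}

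Second, $V_+(L/2)=O(N^{-2})$, so $L/2\in I$ for large $N$. At $t=L/2$
the integrand in \eqref{eq:xi} is at most $e^{Ls/2}$. Thus
\eqref{eq:mass} gives $\xi_+(L/2)-L/2=O(N^{-1})$. It follows that
$a_m^+=O(N^{-m-2})$, and hence that $f_m\leq C_mN^{-m-1}$ for all $N$
greater than some $N_0$. The function $f_m/N^2$ is the Laplace
transform of
\begin{equation}\label{eq:upper}
\int_{[0,x]}(x-x')\,d\eta_m(x')
\leq xe^{N_0x+1}f_m\left(N_0+\frac1x\right)
\leq eC_mx^{m+2}e^{N_0x}.
\end{equation}

Now fix an even integer $M\geq2(\alpha+1+\lvert\alpha\rvert)$. By
\eqref{eq:g-bound} and Lemma~\ref{lem:absorption}, the function
$\ell X^{qM}$ is CM for every $q\geq1$. Its limit at infinity is
$j_k^{qM}$, so $\ell X^{qM}-j_k^{qM}$ is CM as well. Grouping the terms
of $F$ modulo $M$, we have
$$
\ell F(X)=\sum_{m=2,4,\ldots,M}X^m
\left(\Psi_m+\sum_{q\geq1}f_{m+qM}\bigl(\ell X^{qM}-j_k^{qM}\bigr)\right),
$$
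where
$$
\Psi_m:=\sum_{q\geq0}j_k^{qM}f_{m+qM}-\frac{\rho^2f_m}{N^2}.
$$
All series converge for $N>k+\rho$, because $j_k\leq X<L$. It suffices
to prove that the finitely many functions $\Psi_m$ are CM. By
\eqref{eq:lower} and \eqref{eq:upper}, this holds if
$$
E_m(j_kx)\geq Cx^2(1+x^2)e^{N_0x}\quad(x>0),
\qquad
E_m(x):=\sum_{q\geq0}\frac{(x/2\pi)^{qM}}{(m+qM)!},
$$
for a certain constant $C$. The function $E_m$ is positive on
$[0,\infty)$ and asymptotic to a positive multiple of
$x^{-m}e^{x/(2\pi)}$. Hence $E_m(x)\geq c'e^{x/7}$ for some $c'>0$ and
all $x\geq0$. Since $j_k\to\infty$,
$$
\sup_{x>0}x^2(1+x^2)e^{-(j_k/7-N_0)x}\longrightarrow0,
\quad k\to\infty,
$$
and the required inequality holds for all large $k$.
\end{proof}

\section{Moment and spherical consequences}

\begin{corollary}\label{cor:moments}
Assume \eqref{eq:range}, and assume either \eqref{eq:region} or
$k\geq k_0$. For every $p>0$, the sequence $(\mu_{k,n}^p)_{n\geq k}$ is
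the moment sequence of a positive measure on $[0,1]$ with infinite
support. In particular, for $n\geq k$ and $r\geq0$,
$$
(-1)^r\Delta^r\mu_{k,n}^p>0,
\quad
\det\bigl(\mu_{k,n+a+b}^p\bigr)_{a,b=0}^r>0 .
$$
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $\mu_{k,n}^p$ is the Laplace transform at
$n$ of the measure
$\mu_{k,\infty}^p\sum_{q\geq0}p^q\sigma_k^{*q}/q!$. Its support is
unbounded, since $\sigma_k$ is a non-zero measure on $(0,\infty)$.
Multiply this measure by $e^{-kx}$ and take its image under
$x\mapsto e^{-x}$.
\end{proof}

The determinant with $r=1$ gives the reversed Tur\'an inequality
$\mu_{k,n+1}^2<\mu_{k,n}\mu_{k,n+2}$.

Condition \eqref{eq:region} covers the following situations, in each of
which the decrease of the sequence was known before. The zonal
harmonics on $S^{d-1}$, $d\geq3$, have $\alpha=\beta=(d-3)/2$. The
largest critical value of the $m$th derivative of a Chebyshev
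polynomial, relative to its value at $1$, is $\mu_{1,n}$ with
$\alpha=\beta=m-1/2$; it enters Markov and Landau--Kolmogorov
inequalities \cite{NNS}. The sequence to which de Oliveira Filho reduced
his question on the Lov\'asz theta number of spherical distance graphs
is $\mu_{1,n}$ with $(\alpha,\beta)=((d-3)/2,(d-5)/2)$, $d\geq4$; see
\cite[Section~3]{Castillo}. All positive powers of these sequences are
therefore Hausdorff moment sequences.

\section{Concluding remarks}

The sign in the Szeg\H{o} conjecture, and the signs of all higher
orders, come from the inequality $\lvert A(A-1)\rvert\leq A(A+1)$ and
its counterpart for $B$. They hold exactly when $\alpha,\beta\geq-1/2$,
so the boundary lines need no separate argument. Some restriction of
this kind is necessary: already the first-order inequality fails at
$(\alpha,\beta)=(0,-3/4)$ \cite[Remark~2.1]{Castillo}.

One case is left open. When \eqref{eq:region} fails, complete
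monotonicity has been proved with respect to $n^2$ for every $k$, but
with respect to $n$ only for $k\geq k_0$. Condition \eqref{eq:region}
is not necessary. Indeed, the quadratic transformation
\cite[(4.1.5)]{Szego} identifies $\mu_{k,n}$ for $(\alpha,-1/2)$ with
$\mu_{k,2n}$ for $(\alpha,\alpha)$, so $k_0=1$ on the whole line
$\beta=-1/2$. We expect that $k_0=1$ throughout \eqref{eq:range}.

\end{document}
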